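# Watchman Routes With and Without Robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the shortest watchman route in a polygon with holes, the best known approximation ratio is $O(\log^2 n)$ and the best known lower bound is $\Omega(\log n)$. We show that the upper bound is essentially optimal: no polynomial-time algorithm achieves ratio $\log^{2-\varepsilon}n$, unless NP has quasi-polynomial Las Vegas algorithms. We also show that thin lines of sight cause this hardness. Using robust vision, we compute a watchman route that is within a constant factor of the shortest route that sees the polygon robustly.

## 1 Introduction

The watchman route problem is the mobile counterpart of the art gallery problem: given a polygon $P$ with $n$ vertices, find a shortest closed curve in $P$ from which every point of $P$ is seen. It is solvable in polynomial time for simple polygons and is NP-hard for polygons with holes.

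For polygons with holes, Mitchell [15] gave an $O(\log^2 n)$-approximation and proved that some ratio $c\log n$ is NP-hard to achieve. To our knowledge, neither bound has been improved. The gap is between two kinds of behavior: that of set cover, where one chooses viewpoints, and that of group Steiner tree, where connecting the viewpoints costs a second logarithm.

Alongside this question, we study *robust vision*, introduced by Das, Filtser, Katz and Mitchell [5] for stationary guards. A point $g$ guards $p$ $\alpha$-robustly if $p$ sees the whole disk of radius $\alpha\|g-p\|$ around $g$. Their key idea is that such a point $p$ has a fat set of viewpoints, so a coarse grid at the right scale contains one of them. We show that this property decides how hard the watchman route problem is. When it holds with constant $\alpha$, both logarithms disappear. When $\alpha$ is polynomially small, both are needed.

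**Our results and techniques.** Let $\mathrm{OPT}$ be the length of a shortest watchman route, and let $\mathrm{OPT}_\alpha\ge \mathrm{OPT}$ be the optimum over routes that guard every point $\alpha$-robustly.

(1) We prove that the watchman route problem cannot be approximated within $\log^{2-\varepsilon}n$ for any fixed $\varepsilon>0$, unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\mathrm{polylog}\,n})$ (Theorem 11). Together with [15], this determines the exponent of the logarithm.

The reduction is from group Steiner tree on trees. Its main obstacle is that a watchman must see the entire polygon, including the parts that represent unused branches of the tree, and can walk along any line of sight. We build long, thin tunnels that are all visible from a short common floor. Each tunnel is aimed slightly to one side of a distant spike, whose tip comes into view only after the watchman has climbed to a prescribed height.

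(2) We show that the lower bound holds even when the output is compared with $\mathrm{OPT}_\alpha$, for $\alpha=n^{-12}$.

(3) We give a polynomial-time algorithm that finds a watchman route of length $O(\alpha^{-3})\,\mathrm{OPT}_\alpha$ (Theorem 17). This is a constant-factor approximation on every polygon that has a robust route of length $O(\mathrm{OPT})$. The result is bicriteria: the output sees all of $P$, but need not do so robustly. By (2), the ratio cannot be independent of $\alpha$.

The algorithm first builds a short backbone by a smallest-first greedy rule. Robustness then turns the remaining task into hitting descending paths in a quadtree, which can be done exactly.

Two routine proofs appear in the appendix.

**Related work.** The problem was introduced by Chin and Ntafos [4]. Exact algorithms for simple polygons appear in [6, 16], and worst-case bounds on the route length in polygons with holes appear in [7]. Mata and Mitchell [14] gave a logarithmic approximation for a rectilinear version. The closest earlier work is [15], whose lower bound comes from set cover.

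Group Steiner tree on trees has an $O(\log^2 N)$-approximation for inputs of size $N$, due to Garg, Konjevod and Ravi [11]. We use the nearly matching lower bound of Halperin and Krauthgamer [12]. Spikes whose tips are visible only from a prescribed cone are a standard gadget in hardness proofs for guarding [3, 5, 9].

For stationary guards, a logarithmic ratio is known in simple polygons under mild assumptions [2], and [5] obtains a constant bicriteria ratio for robust guards. Robust guarding has also been studied in polyominoes [13]. Our algorithm takes three devices from [5]: grids of candidates at the scale of the visibility region, witnesses sampled from an arrangement, and the smallest-first order. That order was used earlier for the traveling salesman problem with neighborhoods [1, 10]. The plan of completing a backbone by a weighted hitting set of quadtree squares is due to Dumitrescu and Tóth [8], who used it for disks.

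## 2 Robust routes

Let $P$ be a closed connected polygon with $n$ vertices, possibly with holes. A point $p$ *sees* $q$ if $\overline{pq}\subseteq P$, and $\mathrm{Vis}(q)$ is the set of points seen by $q$. We write $D(g,\rho)$ for the closed disk with center $g$ and radius $\rho$, and $d$ for geodesic distance in $P$. A *route* is a closed curve $W$ in $P$, possibly a single point, and $|W|$ is its length. It is a *watchman route* if every point of $P$ sees a point of $W$. Algorithms output polygonal routes.

**Definition 1 (Robust route).** Let $0<\alpha\le1$. As in [5], $g$ *$\alpha$-robustly guards* $p$ if $p$ sees every point of $D(g,\alpha\|g-p\|)$. A route is *$\alpha$-robust* if every point of $P$ is $\alpha$-robustly guarded by some point of the route. The infimum of the lengths of such routes is $\mathrm{OPT}_\alpha$, which is $\infty$ if there are none.

An $\alpha$-robust route is a watchman route, and is also $\alpha'$-robust for every $\alpha'<\alpha$. The first observation follows directly from the definition.

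**Observation 2.** If $p$ sees all of $D(g,\rho)$, then $g$ $\alpha$-robustly guards $p$ for every $\alpha\le\min\{1,\rho/\mathrm{diam}(P)\}$.

The second is the form of fatness that we need.

**Observation 3.** If $g$ $\alpha$-robustly guards $p$ and $0<u\le\|g-p\|$, then $p$ sees a disk of radius $\alpha u$ whose center is at distance $u$ from $p$.

*Proof.* Shrink $D(g,\alpha\|g-p\|)$ towards $p$ by the factor $u/\|g-p\|$. Every point moves along a segment that $p$ sees. ∎

## 3 A nearly tight lower bound

### 3.1 Group Steiner trees

An instance of *group Steiner tree on trees* consists of a rooted tree with nonnegative edge lengths and $k$ nonempty sets of vertices, called groups. A solution is a subtree that contains the root and a vertex of every group. The goal is to minimize its length.

**Theorem 4 (Halperin and Krauthgamer [12]).** For every fixed $\varepsilon>0$, this problem has no polynomial-time approximation with ratio $\log^{2-\varepsilon}N$, where $N$ is the input size, unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\mathrm{polylog}\,n})$.

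Let $m\ge k$ be the sum of the group sizes, and let $\mathrm{opt}$ be the optimum. The following normalization is proved in Appendix A.1.

**Lemma 5.** At the cost of a factor $2$ in the ratio and a polynomial increase in size and time, we may assume that $m$ exceeds any given constant, the tree has at most $m$ vertices, its edge lengths lie in $\{1,\dots,m\}$, and $\mathrm{opt}\ge1$.

Put $\mu=1/(100m^2)$ and $\tau=\mu/m$, and multiply all edge lengths by $\mu$. For each group $j$ and each of its vertices, attach a new leaf of *color* $j$ to that vertex by an edge of length $\tau$. Delete all branches that contain no new leaf. The resulting tree $\mathcal T$ has $m$ leaves and total length at most $1/50$.

A subtree of $\mathcal T$ is *colorful* if it contains the root and a leaf of every color. Some colorful subtree has length at most $\mu\,\mathrm{opt}+k\tau\le2\mu\,\mathrm{opt}$. Conversely, a colorful subtree of length $x$ gives a solution of length at most $x/\mu$.

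Number the leaves $1,\dots,m$ in depth-first order. Let $c(i)$ be the color of leaf $i$, and let $a_i$ be its *depth*, meaning its distance from the root. For $1\le i<m$, let $b_i$ be the depth of the lowest common ancestor of leaves $i$ and $i+1$, and put $b_0=b_m=0$. Each $b_i$ is either $0$ or at least $\mu$, and

$$\max\{b_{i-1},b_i\}<a_i\le 1/50. \tag{1}$$

For $i<i'$, the lowest common ancestor of leaves $i$ and $i'$ has depth $\min\{b_i,\dots,b_{i'-1}\}$.

### 3.2 The polygon

We first build a polygon $P_0$ in which the height $y$ represents depth in $\mathcal T$. We later compress it horizontally, so that only vertical travel is expensive. Put

$$K=100m^2,\qquad \omega=\frac1{5mK},\qquad \nu=\frac{\omega\tau}{2}.$$

Color $j$ is represented by the point $p_j=(j,K)$. For each leaf $i$, define

$$\sigma_i=\frac{c(i)-i}{K},\qquad M_i=\frac{i-1/8}{1-\sigma_i},$$

$$\xi_i(x,y)=x-i-\sigma_i y,\qquad f_i(x,y)=y+\frac{\xi_i(x,y)}{\omega}.$$

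The affine function $\xi_i$ is the horizontal offset from the line through $(i,0)$ and $p_{c(i)}$. This line crosses the *slanted line* $x=y+1/8$ at height $M_i$, and

$$\xi_i(x,y)=(x-y-1/8)+(1-\sigma_i)(y-M_i). \tag{2}$$

The level lines of $f_i$ are tilted very slightly to the left of the line $\xi_i=0$.

The polygon $P_0$ is the union of the following convex *pieces*.

- The **hall** is $H=[-1,m+1]\times[-1,0]$. We call the segment $[0,m+1]\times\{0\}$ the *floor*.
- The **room** is $R=\{0\le y\le K-\nu,\ 0\le x\le y+1/8\}$. It is a tall trapezoid that stands on the left end of the floor and overhangs the rest of it.
- For each leaf $i$, the **tunnel** $T_i=\{y\ge0,\ x\ge y+1/8,\ a_i\le f_i\le M_i\}$ leads from the floor up to the room. Its edge on the slanted line is its *mouth*.
- For each $i$ with $b_i>0$, the **bridge** $G_i=[i-1/8,\,i+9/8]\times[0,b_i]$ joins tunnels $i$ and $i+1$ up to height $b_i$.
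- For each color $j$, let $C_j$ be the convex cone with apex $p_j$ whose bounding rays pass through $(1/2,0)$ and $(m+1,0)$. The **spike** $N_j=C_j\cap\{y\ge K-\nu\}$ is a tiny triangle on the top edge of the room.

**Observation 6.** We have $3/4<M_i<m$. Every point of $T_i$ satisfies $y\le M_i$ and $|x-i|<1/8$. Every point of its mouth satisfies $y>3/4$ and $\xi_i\le0$.

*Proof.* The first statement follows from $|\sigma_i|<1/(100m)$. If $x\ge y+1/8$ and $y>M_i$, then (2) gives $\xi_i>0$, so $f_i>M_i$. Hence $y\le M_i$ on $T_i$.

On $T_i$ we also have $|\xi_i|=\omega|f_i-y|\le\omega m$. Thus $|x-i|\le|\sigma_i|m+\omega m<1/8$. On the mouth, $y=x-1/8>3/4$, and (2) gives $\xi_i\le0$. ∎

The tunnels are therefore pairwise disjoint, and so are the spikes. A tunnel or bridge meets only a constant number of other pieces, and any two pieces that meet share a segment of positive length. So $P_0$ is a polygon with $\Theta(m)$ vertices. It has $m$ holes: one to the left of $T_1$, and one between each two consecutive tunnels. Its vertices are rational and have $O(\log m)$ bits.

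### 3.3 Seeing the spikes

The next two lemmas show that, near the floor, a spike becomes visible just when the watchman climbs to height about $a_i$ in a tunnel of the right color. Let

$$V_i=\{a_i+\tau\le y\le a_i+2\tau,\ \ -\omega\tau\le\xi_i\le-\omega\tau/2\}.$$

This is a small parallelogram contained in $T_i$.

**Lemma 7.** Every point of $V_i$ sees all of $N_{c(i)}$.

*Proof.* Let $j=c(i)$, $z\in V_i$ and $q\in N_j$. Write $q=(1-s)p_j+s(e,0)$, with $0\le s\le\nu/K$ and $1/2\le e\le m+1$. Since $\xi_i(p_j)=0$, we get $|\xi_i(q)|=s|e-i|\le\nu=\omega\tau/2$.

At heights between $0$ and $1/4$, the cone $C_j$ contains all points with $3/4\le x\le m+3/4$. So $z\in C_j$, and hence $\overline{zq}\subseteq C_j$. In particular, $1/2\le x\le m+1$ along $\overline{zq}$.

Consider a point $(x,y)$ of this segment. If $y\ge K-\nu$, it lies in $N_j$. If $y<K-\nu$ and $x\le y+1/8$, it lies in $R$.

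In the remaining case, $x>y+1/8$. Then $y<m+1<(K-\nu)/2$, so the point lies on the half of the segment nearer to $z$. On that half, $-\omega\tau\le\xi_i\le0$. The lower bound and $y\ge a_i+\tau$ give $f_i\ge a_i$. The upper bound and (2) give $y\le M_i$, and hence $f_i\le y\le M_i$. So the point lies in $T_i$. ∎

**Lemma 8.** Suppose that $z\in P_0$ has height at most $1/4$ and sees $p_j$. Then $z$ lies in a tunnel $T_i$ with $c(i)=j$, at height at least $a_i$.

*Proof.* Near $p_j$, the polygon coincides with $C_j$, so $\overline{p_jz}\subseteq C_j$. Let $z'$ be the point of this segment at height $1/4$. Its $x$-coordinate is at least $1/2$, so it lies strictly to the right of the slanted line. The segment $\overline{p_jz'}$ therefore crosses that line, at a point $w$.

At heights of at least $1/4$, the only pieces to the right of the slanted line are the tunnels. As they are disjoint, $\overline{wz'}$ lies in a single tunnel $T_i$, and $w$ lies on its mouth.

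*The tunnel has color $j$.* Along the line through $p_j$ and $z$, the function $f_i$ is affine in $y$. Its values at $w$ and $z'$ lie in $[0,m]$, and the heights of these points differ by at least $1/2$. So its slope is at most $2m$ in absolute value, and

$$|f_i(p_j)|\le m+2mK\le3mK.$$

But $f_i(p_j)=K+5mK\,(j-c(i))$, which has absolute value at least $4mK$ unless $j=c(i)$. Hence $j=c(i)$.

*The line of sight stops at height $a_i$ or above.* We now have $\xi_i(p_j)=0$, and Observation 6 gives $\xi_i(w)\le0$. Thus $\xi_i\le0$, that is, $f_i\le y$, on all of $\overline{wz}$.

Put $b=\max\{b_{i-1},b_i\}$. In the window $\{|x-i|\le1/2,\ b<y\le1/4\}$, the polygon coincides with $T_i$, and $T_i$ stays away from the vertical sides of the window. So $\overline{z'z}$ remains in $T_i$ as long as its height exceeds $b$. On that portion, $a_i\le f_i\le y$. Since $b<a_i$ by (1), the segment never descends below height $a_i$, and it ends in $T_i$. ∎

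### 3.4 From subtrees to routes and back

Let $P$ be the image of $P_0$ under $(x,y)\mapsto(\tau x,y)$. This map preserves visibility and heights. We describe routes by their preimages in $P_0$. The *vertical travel* of a route is the total variation of $y$ along it, and its *horizontal travel* is the total variation of $x$ in $P_0$. Its length in $P$ is at least the vertical travel, and at most the vertical travel plus $\tau$ times the horizontal travel.

**Lemma 9.** For some $\alpha=\Theta(m^{-11})$, the polygon $P$ has an $\alpha$-robust route of length $O(\mu\,\mathrm{opt})$.

*Proof.* Put $\rho=\omega\tau/8$. The route consists of two closed walks from $(0,0)$.

The first walk follows the floor and returns. Every piece other than a spike shares a segment with the floor, and contains a disk of radius $\rho$ centered at height $\tau/2$ or $-\tau/2$. The walk makes a straight detour to each of these centers, within the piece and with horizontal extent less than $1$. There are at most $2m+1$ detours. So the vertical travel is at most $3\mu$, and the horizontal travel is $O(m)$. By convexity, every point of such a piece sees the disk in that piece.

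For the second walk, take a colorful subtree of length at most $2\mu\,\mathrm{opt}$, and choose one leaf of each color in it. Call these leaves $i_1<\dots<i_k$. Follow the floor to $T_{i_1}$, and climb in this tunnel to the center of $V_{i_1}$. Descend to the height of the lowest common ancestor of $i_1$ and $i_2$. At this height, cross horizontally to $T_{i_2}$, through the bridges or along the floor. Climb to the center of $V_{i_2}$, and continue in the same way. After visiting $V_{i_k}$, descend to the floor and return.

The heights follow a depth-first traversal of the subtree spanned by the root and the chosen leaves, with an extra $3\tau$ of travel at each leaf. So the vertical travel is at most $4\mu\,\mathrm{opt}+3\mu$. The horizontal travel is again $O(m)$. Each $V_i$ contains the disk of radius $\rho$ around its center. By Lemma 7, every point of every spike sees one of the disks whose centers the walk visits.

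The total length in $P$ is $O(\mu\,\mathrm{opt}+\tau m)=O(\mu\,\mathrm{opt})$. After compression, each of the disks above still contains a concentric disk of radius $\tau\rho$. Since $\mathrm{diam}(P)\le2K$, Observation 2 applies with $\alpha=\tau\rho/(2K)=\Theta(m^{-11})$. ∎

**Lemma 10.** From a polygonal watchman route $W$ of $P$, one can compute in polynomial time a colorful subtree of length at most $|W|/2$.

*Proof.* The corner $(-1,0)$ of the hall sees only points with $y\le0$, so $W$ meets the hall. If $W$ also rises above height $1/4$, then $|W|\ge1/2$, and we return all of $\mathcal T$. Assume that it does not.

Define a map $\pi$ from $P_0\cap\{y\le1/4\}$ to $\mathcal T$, viewed as a metric tree. The hall and the room are sent to the root. A point of $T_i$ or $G_i$ at height $y$ is sent to the point at depth $\min\{y,a_i\}$ on the path from the root to leaf $i$.

These rules agree where pieces meet. At height $0$, they all give the root. At heights in $(0,1/4]$, the only overlaps are those of $G_i$ with $T_i$, $T_{i+1}$ and $G_{i+1}$. They occur at heights of at most $b_i$, where the paths to leaves $i$ and $i+1$ coincide.

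Within one piece, the distance between the images of two points is at most the difference of their heights. Hence $\pi(W)$ is a closed walk through the root, of length at most $|W|$.

Let $I$ be the set of leaves $i$ for which $W$ has a point in $T_i$ at height at least $a_i$. The walk $\pi(W)$ visits every leaf in $I$. Since $W$ sees every $p_j$, Lemma 8 shows that $I$ contains a leaf of every color. We return the subtree spanned by the root and $I$. The closed walk covers each of its edges at least twice, so its length is at most $|W|/2$. ∎

By Lemmas 9 and 10, a watchman route of length at most $\gamma\,\mathrm{OPT}_\alpha$, with $\alpha$ as in Lemma 9, gives a group Steiner tree of length $O(\gamma)\,\mathrm{opt}$. We have $m\le n=O(m)$, so $n^{-12}\le\alpha$ for large $m$. Also $\log n=O(\log N)$, and $\mathrm{OPT}\le\mathrm{OPT}_{n^{-12}}\le\mathrm{OPT}_\alpha$. Applying Theorem 4 with $\varepsilon/2$ in place of $\varepsilon$ gives our main result.

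**Theorem 11.** Let $\varepsilon>0$ be fixed. Unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\mathrm{polylog}\,n})$, no polynomial-time algorithm finds, in every $n$-vertex polygon with holes, a watchman route of length at most $(\log^{2-\varepsilon}n)\,\mathrm{OPT}$. The same holds with $\mathrm{OPT}$ replaced by $\mathrm{OPT}_\alpha$, for $\alpha=n^{-12}$.

The route in Lemma 9 passes through $(0,0)$, so the theorem also holds when a starting point is prescribed.

## 4 An $O(1)$-approximation against robust routes

In this section, $P$ has integer coordinates of at most $L$ bits. As usual for geodesic distances, running times refer to the real RAM with square roots. If $P$ is star-shaped, we return a point of its kernel, so assume that it is not. Fix a triangulation of $P$ without new vertices. It has $O(n)$ triangles.

For a power of two $u$, possibly less than $1$, a *$u$-square* is a half-open cell of the grid $u\mathbb Z^2$. We write $S_u(p)$ for the $u$-square containing $p$. For a square $S$, we write $5S$ for the concentric closed square with five times the side length. Let $\beta$ be the power of two with $\alpha/2<\beta\le\alpha$.

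### 4.1 Locating the route

We begin by guessing the length and the approximate position of a robust route. The next lemma is proved in Appendix A.2.

**Lemma 12.** In time $\mathrm{poly}(n,L,1/\alpha)$, one can compute a watchman route $W_\infty$ and a list of pairs $(\Lambda,v)$, with $\Lambda$ a power of two and $v\in P$, that have the following property. For every $\alpha$-robust route $W_0$ shorter than $W_\infty$, some pair satisfies $|W_0|\le\Lambda<2|W_0|$ and $d(v,W_0)\le2\Lambda$.

We run the algorithm below for every pair, and return the shortest route found, including $W_\infty$. For the length analysis, fix an $\alpha$-robust route $W_0$ shorter than $W_\infty$, together with such a *correct* pair.

Let $W$ be $W_0$ extended by a trip to $v$ and back. Then $|W|\le5\Lambda$, and all of $W$ lies within distance $3\Lambda$ of $v$. For $p\in P$, let $g_p\in W$ be a point that $\alpha$-robustly guards $p$.

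If $v$ does not see $p$, then $v\notin D(g_p,\alpha\|g_p-p\|)$. Therefore

$$\|g_p-p\|<3\Lambda/\alpha\qquad\text{and}\qquad\|v-p\|<6\Lambda/\alpha. \tag{3}$$

### 4.2 A set of candidate viewpoints

Put $U=8\Lambda/\beta$ and $\delta=\Lambda/2^{\lceil\log_2 n\rceil}$. The *scales* are $\delta,2\delta,\dots,U/2$. Let $\Omega$ be the $3\times3$ block of $U$-squares centered at $S_U(v)$. The candidate set is

$$Q=P\cap 5S_U(v)\cap\beta\delta\,\mathbb Z^2.$$

It has $O(n^2\alpha^{-4})$ points. For each scale $u$ and each $u$-square $S\subseteq\Omega$, put

$$Q(S)=P\cap5S\cap\beta u\,\mathbb Z^2\subseteq Q.$$

This set has $O(\alpha^{-2})$ points.

Form the arrangement of the triangulation and the boundaries of the regions $\mathrm{Vis}(q)$, for $q\in Q\cup\{v\}$. Choose one point in each open two-dimensional face that lies in $P$ and is not seen by $v$. Call these points *witnesses*, and denote their set by $X$. We discard the pair $(\Lambda,v)$ if $X\not\subseteq\Omega$. By (3), a correct pair is not discarded.

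**Observation 13.**  Suppose that a route passes through $v$, and that for each witness $p$ it either meets the triangle containing $p$ or visits a point of $Q$ that sees $p$. Then it is a watchman route.

*Proof.* In both cases the route sees the whole face containing $p$. So it sees a dense subset of $P$. The set of points seen from a compact set is closed, so it sees all of $P$. ∎

The *reach* $r(p)$ of a witness $p$ is the smallest scale $u$ for which $p$ sees no point of $Q(S_u(p))$. If there is no such scale, put $r(p)=U$. The reach is a computable substitute for the size of the set of robust guards of $p$.

**Lemma 14.** For a correct pair, every witness satisfies $\|g_p-p\|<r(p)$.

*Proof.* If $r(p)=U$, this follows from (3). Otherwise put $u=r(p)$, and suppose that $\|g_p-p\|\ge u$. By Observation 3, $p$ sees a disk of radius $\alpha u$ that lies within distance $2u$ of $p$. This disk contains a point of $\beta u\,\mathbb Z^2$. That point belongs to $Q(S_u(p))$, contrary to the definition of $r(p)$. ∎

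### 4.3 A greedy backbone

Start with $Z=\{v\}$, and scan the witnesses in nondecreasing order of reach. Add $p$ to $Z$ if $d(p,Z)>4r(p)$. The *backbone* $B$ is the union of the geodesics that form a minimum spanning tree of $Z$ under $d$. If $Z=\{v\}$, then $B=\{v\}$. By construction,

$$d(p,B)\le4r(p)\qquad\text{for all }p\in X. \tag{4}$$

**Lemma 15.** For a correct pair, $B$ has length at most $10\Lambda$.

*Proof.* For this proof, put $r(v)=0$ and $g_v=v$. Distinct points $p,p'\in Z$ satisfy $d(p,p')>4\max\{r(p),r(p')\}$. By Lemma 14,

$$d(g_p,g_{p'})\ge d(p,p')-r(p)-r(p')\ge d(p,p')/2.$$

Visit the points $p\in Z$ in the order in which the points $g_p$ occur on $W$. This gives a spanning cycle of length at most $2|W|\le10\Lambda$. ∎

To *attach* a point means to add a shortest path from that point to $B$. We first make two kinds of inexpensive attachments.

- In each triangle that contains a witness $p$ with $d(p,B)\le32\delta$, attach one such witness. The total length is $O(n\delta)=O(\Lambda)$.
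- Attach every point of $Y=\{q\in Q: d(q,B)\le\beta\delta\}$. Since $B$ is connected, the number of such grid points is $O(1+\Lambda/(\beta\delta))$ for a correct pair. The total length is again $O(\Lambda)$.

Let $X'$ be the set of witnesses $p$ that see no point of $Y$ and satisfy $d(p,B)>32\delta$. All other witnesses already meet the condition of Observation 13.

### 4.4 Completing the backbone

To *buy* a $u$-square $S$ means to attach every $q\in Q(S)$ with $d(q,B)\le37u$. This adds length $O(\alpha^{-2}u)$. The *chain* of a witness $p\in X'$ is

$$\mathcal C(p)=\{S_u(p):\ u\text{ is a scale and }d(p,B)/32\le u<r(p)\}.$$

By (4), the chain contains the square of side $r(p)/2$, so it is not empty.

Buying any square $S$ of $\mathcal C(p)$ takes care of $p$. Indeed, its side $u$ is less than $r(p)$, so $p$ sees a point $q\in Q(S)$. We have $\|p-q\|\le3\sqrt2\,u<5u$, and hence $d(q,B)\le37u$. So $q$ is attached.

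Give each square a weight equal to its side length. We want a light family of squares that meets every chain. Robustness supplies one: a witness that is missed near the backbone forces $W$ to leave the backbone, by a distance that pays for a square.

**Lemma 16.** For a correct pair, some family of squares of total weight $O(\Lambda/\alpha)$ meets every chain.

*Proof.* Fix $p\in X'$, and write $g=g_p$, $t=\|g-p\|$ and $h=d(g,B)$. We first show that

$$h\ge\alpha t/2. \tag{5}$$

If $t<2\delta$, then $h\ge d(p,B)-t>30\delta$, and (5) holds.

Suppose that $t\ge2\delta$ and $h<\alpha t/2$. Choose $z\in B$ with $\|z-g\|\le h$, and let $q$ be a nearest point of $\beta\delta\,\mathbb Z^2$ to $z$. Then $\|q-z\|\le\beta\delta\le\alpha t/2$. So $\overline{zq}$ lies in $D(g,\alpha t)$, which is contained in $P$ and seen by $p$. By (3), $\|q-v\|\le6\Lambda<U$, so $q\in Q$. Thus $q\in Y$ and $p$ sees $q$, contrary to $p\in X'$. This proves (5).

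Next we choose a square for $p$. Put $w=\max\{t,h\}$, and let $u$ be the power of two with $w/16<u\le w/8$. Lemma 14 and (4) give $w<5r(p)$, so $u<r(p)$. Also,

$$32\delta<d(p,B)\le t+h\le2w<32u.$$

Hence $u$ is a scale, and $S_u(p)\in\mathcal C(p)$. By (5) and the choice of $u$,

$$4\alpha u\le h<16u\qquad\text{and}\qquad t<16u. \tag{6}$$

Let $\mathcal F$ be the set of all squares chosen in this way. For each $S\in\mathcal F$, fix one witness that chose it, with its values $g,t,h,u$. The route $W$ passes through both $g$ and $v\in B$, so $|W|\ge2h$. Let $\gamma_S$ be the arc of $W$ of length $h/2$ that starts at $g$. Every $z\in\gamma_S$ satisfies $h/2\le d(z,B)\le3h/2$. Therefore, integrating with respect to arc length,

$$\int_{\gamma_S}\frac{u}{d(z,B)}\,dz\ \ge\ \frac u3. \tag{7}$$

Now fix a position $z$ on $W$, and consider the squares $S$ with $z\in\gamma_S$. By (6), such a square of side $u$ lies within distance $24u$ of $z$, so there are $O(1)$ of them at each scale. Again by (6), their sides satisfy

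$$u\le\frac{h}{4\alpha}\le\frac{d(z,B)}{2\alpha}.$$

Summing a geometric series, the integrands at $z$ add up to $O(1/\alpha)$. Summing (7) over $\mathcal F$ now shows that its total weight is $O(|W|/\alpha)=O(\Lambda/\alpha)$. ∎

A minimum-weight family that meets all chains can be computed exactly. The squares in $\Omega$, over all scales, form a forest of polynomial size under inclusion. Each chain is a descending path in this forest.

Use one subproblem for each square $S$ and each choice $A$ of its nearest selected proper ancestor, including the choice "none". The subproblem asks for the lightest selection in the subtree of $S$ that, together with $A$, meets all chains whose smallest square lies in that subtree. A chain whose smallest square is $S$ is met exactly when $S$ is selected or $A$ belongs to the chain. Once we decide whether to select $S$, its children give independent subproblems.

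**Algorithm 1.** Route for a pair $(\Lambda,v)$.

1. Compute the candidates $Q$ and the witnesses $X$. Stop if $X\not\subseteq\Omega$.
2. Compute the reaches and the greedy backbone $B$.
3. Make the attachments of Section 4.3, and compute $X'$.
4. Find a minimum-weight family of squares that meets every chain, and buy these squares.
5. Return a closed walk that traverses the resulting connected network twice.

Every route returned is a watchman route, by Observation 13. All sets, arrangements and geodesics involved have polynomial size and can be computed in polynomial time. For a correct pair, steps 2 and 3 add length $O(\Lambda)$. By Lemma 16, step 4 adds length $O(\alpha^{-2}\cdot\Lambda/\alpha)$. Since $\Lambda<2|W_0|$, the shortest route found has length $O(\alpha^{-3})|W_0|$. If $W_0$ is at least as long as $W_\infty$, this bound holds trivially. Taking the infimum over $W_0$ gives the following result.

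**Theorem 17.** Let $P$ be a polygon, possibly with holes, with $n$ vertices and $L$-bit integer coordinates, and let $0<\alpha\le1$. A watchman route of length $O(\alpha^{-3})\,\mathrm{OPT}_\alpha$ can be computed deterministically in time $\mathrm{poly}(n,L,1/\alpha)$.

## A Deferred proofs

### A.1 Proof of Lemma 5

Recall that we want a group Steiner instance with small positive integer lengths.

Instances with optimum zero are solved by following zero-length edges from the root. Otherwise, let the tree have $s$ vertices, and try every positive edge length $\lambda$ as the length of the longest edge in an optimal solution. Delete the longer edges and everything they separate from the root. Skip this choice if a group becomes empty. Replace each remaining length $x$ by $\lfloor xs/\lambda\rfloor+1$, which lies in $\{1,\dots,s+1\}$.

The new length of any subtree is at least $s/\lambda$ times its old length. For the right choice of $\lambda$, we have $\lambda\le\mathrm{opt}$, so the old optimal solution has new length at most

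$$(s/\lambda)\,\mathrm{opt}+s\le2(s/\lambda)\,\mathrm{opt}.$$

Taking the best solution over all choices of $\lambda$ therefore loses a factor of at most $2$. Every solution uses an edge, so the new optimum is at least $1$. Finally, repeat a group until $m$ exceeds both $s+1$ and the given constant. ∎

### A.2 Proof of Lemma 12

Recall that $P$ is not star-shaped, and that we want polynomially many guesses for the length and position of a robust route.

Let $W_\infty$ traverse twice a spanning tree of the edge graph of the triangulation. It meets every triangle, so it is a watchman route. Its length is at most $n\,2^{O(L)}$. Let $W_0$ be an $\alpha$-robust route of length $\ell<|W_\infty|$.

*The length.* Each edge of $P$ determines a closed inner half-plane. The route $W_0$ meets all of these half-planes, since it sees the midpoint of every edge. Their intersection is the kernel of $P$, which is empty. By Helly's theorem, some three of them have no common point.

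By Farkas' lemma, a nonnegative combination of these three inequalities is contradictory, and the multipliers can be taken to be integers with $O(L)$ bits. Hence every point is at distance at least $2^{-O(L)}$ from one of the three half-planes. So $\ell\ge2^{-O(L)}$, and it suffices to try $O(L+\log n)$ powers of two for $\Lambda$.

*The position.* Fix $g_0\in W_0$. We claim that $D(g_0,2\ell/\alpha)$ contains a vertex of $P$. Suppose not, and let $C$ be the component of $P\cap D(g_0,2\ell/\alpha)$ that contains $g_0$. It is closed, connected and locally convex, and hence convex. It contains $W_0$.

Take any $p\in P$, and let $g\in W_0$ guard it $\alpha$-robustly. If $\alpha\|g-p\|\ge\ell$, then $g_0\in D(g,\alpha\|g-p\|)$, so $p$ sees $g_0$. Otherwise $\overline{gp}\subseteq D(g_0,2\ell/\alpha)$, so $p\in C$, and again $p$ sees $g_0$. Thus $P$ is star-shaped, a contradiction.

For each $\Lambda$, consider the $\Lambda$-squares within distance $2\Lambda/\alpha$ of a vertex of $P$. Intersect each with each triangle, and choose a point $v$ in every nonempty intersection. This gives $O(n^2\alpha^{-2})$ points. When $\ell\le\Lambda<2\ell$, one of these intersections contains $g_0$. It is convex and has diameter at most $2\Lambda$, so its chosen point satisfies $d(v,W_0)\le2\Lambda$. ∎
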